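\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Exotic Stein fillings from the chain relation]{Exotic Stein fillings of singularity links from the chain relation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Akhmedov and Ozbagci showed that infinitely many Seifert fibered singularity links have infinitely many exotic Stein fillings of their canonical contact structures, with fundamental group either trivial or $\Z\oplus\Z_n$. We give a short proof of both results. We conjugate a single chain relation inside a monodromy factorization by the powers of a bounding pair map. The contact boundary and the homeomorphism type do not change, while the first Chern class acquires arbitrarily large divisibility. The proof also applies to Brieskorn homology spheres such as $\Sigma(2,5,11)$, and to every abelian group with at most four generators.
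\end{abstract}

\maketitle

\section{Introduction}

The complex tangencies to the link of a normal surface singularity form its canonical contact structure $\xi_{can}$, whose isomorphism class depends only on the oriented link \cite{cnp}. Every Milnor fiber of the singularity is a Stein filling of $\xi_{can}$, and one would like to know how many other fillings there can be. A family of $4$-manifolds is called \emph{exotic} if its members are homeomorphic and no two of them are diffeomorphic.

Building on \cite{aems}, Akhmedov and Ozbagci confirmed a prediction of N\'emethi by finding infinitely many Seifert fibered singularity links with infinite exotic families of simply-connected Stein fillings \cite[Theorem 4.4]{ao1}. They also found infinitely many such links each of which has, for every $n\geq 1$, an infinite exotic family with fundamental group $\Z\oplus\Z_n$ \cite[Theorem 5.3]{ao1}. The purpose of this paper is to give a simpler proof of these two theorems, in the following sharper forms. We write $\Sigma(p,q,N)$ for the link of $x^p+y^q+z^N=0$.\\

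\noindent{\bf Theorem \ref{thm:simply}.} \emph{For all $g\geq 2$ and $N\geq 11$, the canonical contact structure on the Seifert fibered link $\Sigma(2,2g+1,N)$ has an infinite exotic family of simply-connected Stein fillings. These links include infinitely many distinct $3$-manifolds.}\\

\noindent{\bf Theorem \ref{thm:abelian}.} \emph{There are infinitely many Seifert fibered singularity links $Y$ with the following property. For every abelian group $G$ with at most four generators, in particular for every $G=\Z\oplus\Z_n$, the contact manifold $(Y,\xi_{can})$ has an infinite exotic family of Stein fillings with fundamental group $G$.}\\

For comparison, the links of cyclic quotient singularities have only finitely many Stein fillings up to diffeomorphism \cite{lisca}. Many other links have infinitely many Stein fillings that are told apart by their Euler characteristics \cite{bnp}, and so are not homeomorphic.

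The exotic fillings of \cite{aems, ao1, ao2} are cut out of closed Lefschetz fibrations. That method needs fibrations with suitable sections and tori, knot surgery along an infinite family of fibered knots, the effect of knot surgery on Seiberg--Witten invariants, and a theorem extending diffeomorphisms over the piece that was removed. We need none of these. The fillings of Theorem~\ref{thm:simply} are given by explicit words in Dehn twists, and they are distinguished by computing the winding number of one curve. Gauge theory enters only through the adjunction inequality.

Our tools come from earlier work. Partial conjugation of factorizations is discussed by Auroux \cite{auroux}, and the effect of the related Luttinger surgery on the canonical class was studied in \cite{adk}. The closest precedent is the work of Yasui. Extending \cite{ay}, he built exotic Stein fillings by partial conjugation and distinguished them using rotation numbers and the adjunction inequality \cite{y1}. His algorithm first modifies the page and the vanishing cycles, which may change the boundary. The divisibility criterion in Lemma~\ref{lem:div} is also his \cite{y2}. Lee and Serv\'an \cite{ls} used partial conjugation by Torelli elements to obtain inequivalent Lefschetz fibrations with homeomorphic total spaces. For the framing that gives vanishing cycles winding number zero, see \cite{ps}. Changing the fundamental group by twisted fiber sums goes back to \cite{os, korkmaz}, and confining a modification to a piece bounded by a homology sphere is a device used in \cite{ao1}.

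What we add is Proposition~\ref{prop:main}: if all winding numbers vanish, one chain relation produces exotic fillings of the \emph{given} contact boundary. Milnor fibers and pencils on abelian surfaces then supply the examples. Our links overlap only in part with those of \cite{ao1}, and we do not reprove the later extension to all finitely presented groups \cite{ao2}.

\section{Canonical contact structures on Seifert fibered links}\label{sec:links}

In this section we list the open books that we are going to fill. Let $(V,0)$ be a normal surface singularity and let $f:(V,0)\to(\C,0)$ be a holomorphic function without critical points on $V\setminus\{0\}$. Then $\arg f$ defines the \emph{Milnor open book} on the link, and this open book supports $\xi_{can}$ \cite{cnp}.

\begin{lemma}\label{lem:link}
Suppose that $V$ and $f$ are weighted homogeneous, and that the Milnor open book of $f$ has page $F$ and monodromy $\psi$. Then for every $N\geq 1$ the open book $(F,\psi^N)$ supports the canonical contact structure on a Seifert fibered singularity link, namely the link of $V_N=\{z^N=f\}\subset V\times\C$.
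\end{lemma}

\begin{proof}
Since $f$ has no critical points, $V_N\setminus\{0\}$ is smooth and $z$ has no critical points on it. As a hypersurface with an isolated singularity in the Cohen--Macaulay space $V\times\C$, the surface $V_N$ is normal. It is weighted homogeneous, so its link has a circle action without fixed points. This link is the $N$-fold cyclic cover of the link of $V$ branched along the binding, and the Milnor open book of $z$ is the lift of that of $f$. Hence it is $(F,\psi^N)$.
\end{proof}

We use two standard examples. A \emph{chain} is a sequence of simple closed curves in which consecutive curves cross once and all other pairs are disjoint. The right-handed Dehn twist along $a$ is denoted by $t_a$.

\begin{enumerate}[(A)]
\item Let $V=\C^2$ and $f=x^2+y^{2g+1}$. The page is a regular neighborhood of a chain $a_1,\dots,a_{2g}$, and $\psi=t_{a_1}\cdots t_{a_{2g}}$ (see \cite{agv}). The link of $V_N$ is $\Sigma(2,2g+1,N)$. If $N$ is prime to $4g+2$, it is an integral homology sphere.

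\item Let $C$ be a closed Riemann surface of genus $h$, and let $s$ be a section of a line bundle $L\to C$ with exactly $r\geq 1$ zeros, all simple. Obtain $V$ by contracting the zero section of $L^{-1}$, and let $f$ be $s$, viewed as a fiberwise linear function on $L^{-1}$. The page is $C$ minus disks around the zeros, and $\psi$ is the product $\Delta$ of one right-handed twist along each boundary component. The link $Y_{h,r,N}$ of $V_N$ fibers over $C$ with $r$ singular fibers of multiplicity $N$.
\end{enumerate}

\section{Winding numbers and Chern classes}\label{sec:wind}

Let $F$ be a compact connected oriented surface with nonempty boundary. All curves are simple, closed and oriented. A \emph{framing} of $F$ is a nowhere zero vector field. It assigns to each curve $a$ the winding number $w(a)$ of the tangent vector of $a$. We recall three elementary properties (see \cite{hj}).

\begin{enumerate}[(W1)]
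\item $w(t_a^k(b))=w(b)+k\langle b,a\rangle\, w(a)$, where the sign of the intersection pairing is fixed by $[t_a(b)]=[b]+\langle b,a\rangle[a]$.
\item The winding numbers of the boundary components of a subsurface $S$, with the boundary orientation, add up to $\chi(S)$.
\item Changing the framing adds to $w$ a class in $H^1(F;\Z)$, and every class occurs.
\end{enumerate}

A \emph{word} is a sequence $W=(v_1,\dots,v_k)$ of curves, called its letters. Its \emph{monodromy} is $\mu(W)=t_{v_1}\cdots t_{v_k}$. Products and powers of words are concatenations. A mapping class $\phi$ acts letter by letter, so $\mu(\phi(W))=\phi\,\mu(W)\,\phi^{-1}$.

Let $X(W)$ be the Lefschetz fibration over the disk with this monodromy factorization. It is obtained from $F\times D^2$ by attaching $2$-handles $h_1,\dots,h_k$ along the letters, on successive pages and with framing one less than the page framing \cite[Section 8.2]{gs}. Thus
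\[
\pi_1(X(W))=\pi_1(F)/\ncl{W},
\]
where $\ncl{W}$ is the normal closure of the letters, and $H_2(X(W))$ consists of the sums $\sum n_ih_i$ with $\sum n_i[v_i]=0$ in $H_1(F)$.

If no letter is null-homologous, then $X(W)$ is a Stein filling of the contact structure supported by $(F,\mu(W))$ \cite{lp, akboz, pl}, and its first Chern class is given by
\begin{equation}\label{eq:c1}
\Big\langle c_1,\sum n_ih_i\Big\rangle=\sum n_i\,w(v_i).
\end{equation}
For this formula see \cite[Proposition 2.3]{gompf} and \cite{eo}, or the summary in \cite[Section 2]{y1}. By (W3), the right-hand side does not depend on the framing.

\begin{definition}
A word is \emph{flat} if $F$ has a framing for which all of its letters have winding number zero.
\end{definition}

No letter of a flat word is null-homologous. Indeed, such a letter would be the whole boundary of a subsurface, so its winding number would be odd by (W2).

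\begin{lemma}[Yasui \cite{y2}]\label{lem:div}
Let $X_1,X_2,\dots$ be Stein domains such that the images of the homomorphisms $c_1(X_m):H_2(X_m)\to\Z$ are pairwise distinct. Then each diffeomorphism type occurs only finitely often among the $X_m$.
\end{lemma}

\begin{proof}
Let $X$ be the smooth manifold underlying some $X_m$, with either orientation. Represent a basis of $H_2(X)$ by closed connected embedded surfaces $S_i$. Every Stein structure on $X$ satisfies the adjunction inequality
\[
|\langle c_1,[S_i]\rangle|\leq 2g(S_i)-2-S_i\cdot S_i
\]
(see \cite{lm, am} and \cite[Theorem 11.4.7]{gs}). So the Stein structures on $X$ give only finitely many homomorphisms $c_1:H_2(X)\to\Z$.
\end{proof}

\section{Simply-connected exotic fillings of Brieskorn links}\label{sec:simply}

Let $U=(a_1,a_2,a_3,a_4)$ be a chain in $F$ and put $u=\mu(U)$. A regular neighborhood $P$ of the chain has genus two and connected boundary. The chain relation \cite[Proposition 4.12]{fm} says that
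\begin{equation}\label{eq:chain}
u^{10}=t_{\partial P}.
\end{equation}

A thin neighborhood of $a_1\cup a_2\cup a_3$ in $P$ is a torus with two holes. Let $e$ and $e'$ be its boundary curves, with the boundary orientation. Then $[e']=-[e]$, and each of $e,e'$ misses $a_1,a_2,a_3$ and crosses $a_4$ once. The curves $a_1$ and $a_3$ cut the two-holed torus into two pairs of pants, one bounded by $e$ and the other by $e'$. So for any framing that makes $U$ flat, (W2) gives
\begin{equation}\label{eq:e}
w(e)=w(e')=-1.
\end{equation}

The bounding pair map $\phi=t_e\,t_{e'}^{-1}$ is supported in $P$, acts trivially on $H_1(P)$, and fixes $a_1,a_2,a_3$. Orient $a_4$ so that $\langle a_4,e\rangle=-1$, and hence $\langle a_4,e'\rangle=1$. By (W1) and \eqref{eq:e},
\begin{equation}\label{eq:2m}
w(\phi^m(a_4))=m\langle a_4,e\rangle\, w(e)-m\langle a_4,e'\rangle\, w(e')=2m.
\end{equation}

\begin{proposition}\label{prop:main}
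Let $W$ be a flat word in $F$ that contains $U^{11}$ as a subsequence, not necessarily a consecutive one. Then the contact structure supported by $(F,\mu(W))$ has infinitely many pairwise non-diffeomorphic Stein fillings, all homeomorphic to $X(W)$.
\end{proposition}

\begin{proof}
The proof has three parts.\\

\textbf{Part 1.} \emph{The fillings.} Fix a framing for which $W$ is flat. The Hurwitz move $(a,b)\mapsto(b,t_b^{-1}(a))$ preserves $\mu(W)$ and the diffeomorphism type of $X(W)$, and it preserves flatness by (W1). Using it to bring the letters of the subsequence to the front, one after another, we may assume that $W=U^{11}R$ for some word $R$. For $m\geq 0$ put
\[
W_m=U\;\phi^m(U)^{10}\;R,\qquad X_m=X(W_m).
\]
By \eqref{eq:chain}, $\phi$ commutes with $u^{10}$, so $\mu(W_m)=\mu(W)$. The letters of $W_m$ are homologous to those of $W$, so none of them is null-homologous. Hence every $X_m$ is a Stein filling of the given contact structure, and $X_0=X(W)$.\\

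\textbf{Part 2.} \emph{Diffeomorphism types.} By \eqref{eq:2m}, the ten copies of $\phi^m(a_4)$ have winding number $2m$. All other letters of $W_m$ have winding number zero. So by \eqref{eq:c1}, $c_1(X_m)$ takes values in $2m\Z$. The fourth and eighth letters, $a_4$ and $\phi^m(a_4)$, are homologous. Therefore $h_8-h_4$ is a cycle, and $c_1(X_m)$ takes the value $2m$ on it. The image of $c_1(X_m)$ is thus exactly $2m\Z$. By Lemma~\ref{lem:div}, the $X_m$ represent infinitely many diffeomorphism types.\\

\textbf{Part 3.} \emph{The homeomorphism type.} Let $M_m$ be the Lefschetz fibration with fiber $P$ and word $U\,\phi^m(U)^{10}$. Its first four $2$-handles cancel the $1$-handles of $P\times D^2$. This leaves a $4$-ball with the open book $(P,u)$ on its boundary, and the remaining forty $2$-handles are attached along curves on successive pages. Their framings and linking numbers are determined by the Seifert form of $P$ and their classes in $H_1(P)$, and these classes do not depend on $m$. So the $M_m$ are simply-connected and have the same intersection form.

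For every $m$, the boundary of $M_m$ is the open book $(P,u^{11})$. By example (A), this is the homology sphere $\Sigma(2,5,11)$. Identify $\partial M_m$ with $\partial M_0$ as open books, by a map that is the identity near the binding and near a reference page. The manifold $X_m$ is built from $M_m$ by first attaching, along the binding, the $1$-handles that enlarge $P$ to $F$, and then attaching $2$-handles along the letters of $R$ on pages near the reference page. These attaching data do not depend on $m$. Hence $X_m=M_m\cup Z$ for a fixed $Z$.

We now use the theorem of Freedman and Boyer \cite{freedman}, \cite[Corollary 0.9]{boyer}: if two compact simply-connected smooth oriented $4$-manifolds have isomorphic intersection forms and are bounded by homology spheres, then every orientation-preserving diffeomorphism between their boundaries extends to a homeomorphism. So our identification extends to a homeomorphism $M_m\to M_0$. Together with the identity of $Z$, this gives a homeomorphism $X_m\to X_0$.
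\end{proof}

\begin{theorem}\label{thm:simply}
For all $g\geq 2$ and $N\geq 11$, the canonical contact structure on the Seifert fibered link $\Sigma(2,2g+1,N)$ has an infinite exotic family of simply-connected Stein fillings. These links include infinitely many distinct $3$-manifolds.
\end{theorem}

\begin{proof}
Let $F$ be the page in example (A), and let $W=(a_1,\dots,a_{2g})^N$. By Lemma~\ref{lem:link}, $(F,\mu(W))$ supports $\xi_{can}$ on $\Sigma(2,2g+1,N)$. The curves $a_i$ form a basis of $H_1(F)$, so $W$ is flat by (W3). Their union is a spine of $F$, so $X(W)$ is simply-connected. Since $W$ contains $U^{11}$ as a subsequence, Proposition~\ref{prop:main} provides the fillings.

Finally, for $N\geq 11$ prime to $10$, the homology sphere $\Sigma(2,5,N)$ has a unique Seifert fibration, with singular fibers of multiplicities $2$, $5$ and $N$. These manifolds are therefore pairwise distinct.
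\end{proof}

\begin{remark}
For $N=8g+4$ the monodromy is $t_{\partial F}^2$, and the link is the manifold called $Y_{g,(2)}$ in \cite{ao1}, where $g\geq 6$ is required. All the links used there fiber over surfaces of positive genus, whereas Theorem~\ref{thm:simply} includes homology spheres.
\end{remark}

\section{Exotic fillings with abelian fundamental groups}\label{sec:abelian}

By Proposition~\ref{prop:main}, it now suffices to find flat words with the desired fundamental groups. We start from a pencil on an abelian surface, where flatness comes from the holomorphic $2$-form. Recall that $\Delta$ denotes the boundary multitwist.

\begin{lemma}\label{lem:pencil}
There is a flat word $W$ in a surface $F$ such that
\begin{enumerate}[\rm(i)]
\item $\mu(W)=\Delta$;
\item four of the letters of $W$ form a chain $a_1,a_2,a_3,a_4$;
\item the quotient of $\pi_1(F)/\ncl{W}$ by the normal closure of the boundary curves of $F$ is $\Z^4$.
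\end{enumerate}
The number of boundary components of $F$ can be taken arbitrarily large.
\end{lemma}

\begin{proof}
Let $A$ be an abelian surface, $H$ a very ample line bundle on $A$, and $p\in A$. Choose sections $s_0,s_1,s_2$ of $H$ such that $s_0(p)\neq 0$ and $s_1/s_0$, $s_2/s_0$ are local coordinates centered at $p$. Let $\sigma=s_0^3s_1^2+s_2^5$, and let $\tau$ be a section of $H^{\otimes 5}$ whose zero divisor is smooth and misses $p$. After multiplying the coordinates by units, $\sigma/\tau=x^2+y^5$ near $p$.

A generic pencil in a very ample linear system is a Lefschetz pencil \cite[Section 2.1]{voisin}. So after a small perturbation, $\sigma$ and $\tau$ span a Lefschetz pencil in which $\{\tau=0\}$ is still smooth. Put $f=\sigma/\tau$. Let $F$ be a regular member of the pencil with disks around the base points removed, and let $W$ be the word of vanishing cycles for a system of vanishing paths. There are $25\,H\cdot H$ base points, which is as large as we like.

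Property (i) is the usual monodromy relation of a Lefschetz pencil. Near $p$, the function $f$ is a Morsification of $x^2+y^5$. We can therefore choose the vanishing paths so that the four critical points near $p$ contribute a chain \cite{agv}, which gives (ii). Blowing up the base points gives a Lefschetz fibration over the sphere with a section. Its fundamental group is that of the closed fiber modulo the vanishing cycles, and it also equals $\pi_1(A)=\Z^4$. This is (iii).

To see that $W$ is flat, take a nowhere zero holomorphic $2$-form $\Omega$ on $A$, and define a vector field $\eta$ on $\{\tau\neq0\}$ by $\iota_\eta\Omega=df$. It is tangent to the fibers of $f$ and vanishes only at the critical points. So it frames all regular fibers at once, and the winding number of a vanishing cycle can be computed in a small ball around its critical point. In suitable coordinates on this ball, $f=xy+\mathrm{const}$ and $\eta=\lambda\,(x\partial_x-y\partial_y)$, where $\lambda$ has no zeros. The vanishing cycle $\theta\mapsto(\epsilon e^{i\theta},\epsilon e^{-i\theta})$ has velocity $(i/\lambda)\,\eta$. Since $\lambda$ has no zeros on the ball, the winding number is zero.
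\end{proof}

Fix such a word $W$ and a framing for which it is flat. Let $U$, $P$ and $e$ be associated with its chain as in Section~\ref{sec:simply}. The next lemma imposes a relation in the fundamental group without losing flatness.

\begin{lemma}\label{lem:relation}
For every curve $\gamma$ in $F\setminus P$ and every $n\geq 0$, there is a word $W_{\gamma,n}$, flat for the same framing, such that $\mu(W_{\gamma,n})=\Delta$ and
\[
\ncl{W,\,W_{\gamma,n}}=\ncl{W,\,\gamma^n}.
\]
\end{lemma}

\begin{proof}
The complement of the chain in $F$ is connected, so there is an arc from $a_4$ to $\gamma$ whose interior misses the chain and $\gamma$. Let $d_0$ be the band sum of $\gamma$ and $a_4$ along this arc, oriented like $\gamma$. It crosses $a_3$ once, and $\langle d_0,e\rangle=\pm1$. By (W1) and \eqref{eq:e}, there is an integer $k$ for which $d=t_e^k(d_0)$ has winding number zero. Since $e$ misses $a_3$, the curve $d$ still crosses $a_3$ once. All loops in $P$, including $a_4$ and $e$, lie in $\ncl{W}$. Hence $d$ and $\gamma$ are conjugate modulo $\ncl{W}$.

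Put $W_{\gamma,n}=t_d^n(W)$. This word is flat by (W1), and its monodromy is $\Delta$ because $\Delta$ is central. For a letter $v$ of $W$, the loop $t_d^n(v)$ is obtained from $v$ by inserting a conjugate of $d^{\pm n}$ at each point of $v\cap d$. For $v=a_3$ there is exactly one insertion. Therefore $\ncl{W,W_{\gamma,n}}=\ncl{W,d^n}=\ncl{W,\gamma^n}$.
\end{proof}

\begin{theorem}\label{thm:abelian}
There are infinitely many Seifert fibered singularity links $Y$ with the following property. For every abelian group $G$ with at most four generators, in particular for every $G=\Z\oplus\Z_n$, the contact manifold $(Y,\xi_{can})$ has an infinite exotic family of Stein fillings with fundamental group $G$.
\end{theorem}

\begin{proof}
Let $F$ have genus $h$ and boundary-parallel curves $\delta_1,\dots,\delta_r$, one for each boundary component. Note that $h\geq2$, since $F$ contains $P$. We show that $Y=Y_{h,r,N}$ of example (B) has the stated property for every $N\geq r+48$. These links do not depend on $G$. They are pairwise distinct, because a Seifert fibration over a surface of genus at least two is unique.

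Let $\widehat F$ be $F$ with its boundary capped off by disks. By Lemma~\ref{lem:pencil}(iii) we have a surjection
\[
H_1(\widehat F)=H_1(P)\oplus H_1(\widehat F\setminus P)\longrightarrow\Z^4,
\]
which vanishes on $H_1(P)$. So each of the four standard basis vectors lifts to a class in $H_1(\widehat F\setminus P)$. These lifts are necessarily primitive. They are therefore represented by simple closed curves $\gamma_1,\dots,\gamma_4$ \cite[Proposition 6.2]{fm}, which we may push off the capping disks into $F\setminus P$.

Write $G=\bigoplus_{i=1}^4\Z/n_i\Z$ with $n_i\geq 0$, and consider the flat word
\[
W_G=W^{N-r-4}\;W_{\delta_1,1}\cdots W_{\delta_r,1}\;W_{\gamma_1,n_1}\cdots W_{\gamma_4,n_4}.
\]
Its monodromy is $\Delta^N$, so by Lemma~\ref{lem:link} the corresponding open book supports $\xi_{can}$ on $Y_{h,r,N}$. By Lemma~\ref{lem:relation} and Lemma~\ref{lem:pencil}(iii),
\[
\pi_1(X(W_G))=\pi_1(F)/\ncl{W,\delta_1,\dots,\delta_r,\gamma_1^{n_1},\dots,\gamma_4^{n_4}}\cong G.
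\]
Finally, $W_G$ begins with $W^{44}$, and choosing one letter from each of these $44$ copies of $W$ gives the subsequence $U^{11}$. Proposition~\ref{prop:main} completes the proof.
\end{proof}

\begin{remark}
Since $r$ can be arbitrarily large, the case $G=1$ gives simply-connected exotic fillings of links with arbitrarily many singular fibers. When $G$ is infinite, none of the fillings is homeomorphic to a Milnor fiber, because Milnor fibers of normal surface singularities have $b_1=0$ \cite{grs}. The same observation is made in \cite{ao1}.
\end{remark}

\end{document}
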